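# Large tension restores the maximum principle for clamped plates, uniformly in the load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every bounded $C^1$ domain in $\mathbb R^n$, $n\ge2$, the Green function of $\Delta^2-\gamma\Delta$ with clamped boundary conditions is strictly positive for all large $\gamma$. Earlier thresholds depended on the load. The result holds more generally for sufficiently flat Reifenberg domains. Our threshold is $C_nr_0^{-2}$, where $r_0$ is the scale below which the boundary is flat; it does not depend on the size or global shape of the domain. The order $r_0^{-2}$ is optimal.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\geq 2$, be a bounded domain (open and connected). A clamped plate with tension $\gamma\ge0$ and load $f$ satisfies

$$\Delta^2u-\gamma\Delta u=f,\qquad u\in H^2_0(\Omega).\tag{1}$$

Problem (1) is *positivity preserving* if $u\ge0$ for every $0\le f\in L^2(\Omega)$. For $\gamma=0$ this holds on balls (Boggio) and on their small smooth perturbations. It fails on long ellipses (Garabedian), contrary to the Boggio–Hadamard conjecture; see [GGS]. As $\gamma\to\infty$ the equation approaches a membrane equation. This raises the question:

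> Is there $\gamma_0(\Omega)$ such that (1) is positivity preserving for all $\gamma\ge\gamma_0(\Omega)$?

### Previous results

- Positivity is preserved for all $\gamma\ge0$ on an interval (Grunau [G]). Laurençot and Walker [LW] treat radial loads on balls.
- Cassani and Tarsia [CT, Theorem 1.1 of the arXiv version] obtain $u>0$ for $\gamma>\gamma_0(\Omega,f)$ on smooth domains with $n=2,3$. An extension of their method to all dimensions is reported in [CPT], whose full text I have not consulted.
- Eichmann and Schätzle [ES] treat $C^4$ domains in all dimensions. They prove that $u>0$ for $\gamma\ge\gamma_0(\Omega,\tau)$, provided $f\ge0$ and $\int f\ge\tau\|f\|_\infty>0$.
- Eichmann [E] studies the load-dependent threshold as a shape functional. He notes that the proof in [ES] gives no direct control of it.

The theorems of [CT] and [ES] do not give any single $\gamma$ that works for all loads, since concentrated loads escape them. To my knowledge the question has remained open for $n\ge2$.

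### New results

Call an open set $\Omega$ **$(\delta,r_0)$-flat** if for all $z\in\partial\Omega$ and $0<r\le r_0$ there is a unit vector $\nu=\nu(z,r)$ with

$$\{x\in B_r(z):(x-z)\cdot\nu>\delta r\}\subset\Omega\cap B_r(z)\subset\{x:(x-z)\cdot\nu>-\delta r\}.$$

This is Reifenberg flatness. It allows fractal boundaries.

**Theorem A.** *For every $n\ge2$ there are $\delta_n,C_n>0$ with the following property. If $\Omega\subset\mathbb R^n$ is a bounded $(\delta_n,r_0)$-flat domain and $\gamma\ge C_nr_0^{-2}$, then the Green function of (1) satisfies $G(x,y)>0$ for all distinct $x,y\in\Omega$. In particular, $u>0$ a.e. whenever $0\le f\in L^2(\Omega)$ and $f\ne0$.*

**Corollary B.**

1. *The question has a positive answer on every bounded $C^1$ domain.*
2. *If $\Omega$ satisfies interior and exterior ball conditions with radius $R$, then $\gamma\ge C_n'R^{-2}$ suffices.*
3. *Under the hypotheses of Theorem A, the first eigenvalue of the clamped operator $\Delta^2-\gamma\Delta$ is simple and has a positive eigenfunction.*

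Indeed, for every $\delta$, a bounded $C^1$ domain is $(\delta,r_0)$-flat for some $r_0$, and the ball conditions give $(\delta,2\delta R)$-flatness. Part 3 is Jentzsch's theorem for the compact, self-adjoint, positivity improving Green operator.

For $0\le R\le\frac12$, let $S_R$ be the square $(0,1)^2$ with its corners rounded by quarter circles of radius $R$.

**Theorem C.** *There is $c>0$ such that (1) is not positivity preserving on $S_R$ whenever $R\le c$ and $\gamma R^2\le c$.*

So the threshold of $S_R$ has exact order $R^{-2}$ as $R\to0$. On the square itself no tension suffices, so "$C^1$" cannot be replaced by "Lipschitz" or "convex". All constants come from compactness arguments and are not explicit.

### Method

The main idea is taken from Daners and Glück [DG], who passed from individual to uniform eventual positivity of semigroups. They observed that if an operator *and its dual* both have a smoothing property, then closeness in norm to a positive rank-one operator improves to positivity.

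Here there is no semigroup and no global rank-one limit. However, an off-diagonal block of the Green operator and its adjoint both take values in local solutions, and small blocks are nearly of rank one. Lemma 5 is the resulting local form of the argument of [DG].

We combine it with blow-up to a half-space, as in [GR, GRS, ES], and with a compactness iteration in the style of [AL]. A continuity argument in the tension then removes all dependence on the global geometry.

## 2. Local solutions and bisolutions

Functions are real and are extended by zero. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $H=\{x_n>0\}$ and $\|u\|_U=\|u\|_{L^2(U)}$. The $L^2$ operator norm of $1_UT1_{U'}$ is denoted $\|T\|_{U\times U'}$.

For $\varepsilon$ in the compact interval $[0,\infty]$, put

$$\alpha=\frac{\varepsilon}{\sqrt{1+\varepsilon^2}},\qquad \beta=\frac1{\sqrt{1+\varepsilon^2}},\qquad L_\varepsilon=\alpha^2\Delta^2-\beta^2\Delta,$$

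$$Q_\varepsilon(u,v)=\int\alpha^2D^2u:D^2v+\beta^2\nabla u\cdot\nabla v .$$

Thus $L_0=-\Delta$ and $L_\infty=\Delta^2$. Up to a positive factor, (1) is the case $\varepsilon=\gamma^{-1/2}$. The dilation $x\mapsto x/r$ replaces $\varepsilon$ by $\varepsilon/r$.

Let $V_\varepsilon(\Omega)$ be $H_0^2(\Omega)$ if $\varepsilon>0$ and $H_0^1(\Omega)$ if $\varepsilon=0$. For bounded $\Omega$, the Green operator $G=G^{\Omega,\varepsilon}$ sends $f$ to the weak solution in $V_\varepsilon(\Omega)$ of $L_\varepsilon u=f$. It is compact and self-adjoint on $L^2(\mathbb R^n)$.

For a bounded open set $U$, the space of *local solutions* is

$$X_{\Omega,\varepsilon}(U)=\{u\in L^2(U):\ \chi u\in V_\varepsilon(\Omega)\ \text{for all }\chi\in C_c^\infty(U),\ \ L_\varepsilon u=0\text{ in }\Omega\cap U\}.$$

**Lemma 1.** *Let $U_1\Subset U$ and $u\in X_{\Omega,\varepsilon}(U)$. Then*

$$\|\nabla u\|_{U_1}+\alpha\|D^2u\|_{U_1}\le C\|u\|_U.\tag{2}$$

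*If $U\subset\Omega$, then also $\|u\|_{C^m(U_1)}\le C_m\|u\|_U$ for all $m$. The constants do not depend on $\Omega$ or $\varepsilon$.*

*Proof.* Take $0\le\chi\in C_c^\infty(U)$ with $\chi=1$ on $U_1$. Put $v=\chi^2u$ and test the equation with $\chi^4u$. For the second-order term,

$$\nabla u\cdot\nabla(\chi^4u)=|\nabla v|^2-u^2|\nabla\chi^2|^2.$$

If $\varepsilon>0$, put $A=2\nabla\chi^2\cdot\nabla u+u\Delta\chi^2$. Then

$$\Delta u\,\Delta(\chi^4u)=(\Delta v-A)(\Delta v+A+8|\nabla\chi|^2u)\ge\tfrac12|\Delta v|^2-C(\chi^2|\nabla u|^2+u^2).$$

Integration by parts gives $\int\chi^2|\nabla u|^2\le2\|u\|_U\|\Delta v\|_U+C\|u\|_U^2$. Since $\|D^2v\|_U=\|\Delta v\|_U$, we obtain $Q_\varepsilon(v,v)\le C\|u\|_U^2$. Poincaré's inequality and $\alpha^2+\beta^2=1$ give (2). For the last claim, apply (2) repeatedly to derivatives of $u$ and use Sobolev embedding. ∎

In particular $X_{\Omega,\varepsilon}(U)$ is closed in $L^2(U)$. Evaluation at $x\in\Omega\cap U$ is represented by a vector $k_x$ in this space.

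A bounded operator $T:L^2(U')\to L^2(U)$ is a **bisolution** on $U\times U'$ for $(\Omega,\Omega',\varepsilon)$ if

$$\operatorname{ran}T\subset X_{\Omega,\varepsilon}(U),\qquad \operatorname{ran}T^*\subset X_{\Omega',\varepsilon}(U').$$

Let $k_y'$ represent evaluation in the second space. Then $T$ has the integral kernel

$$T(x,y)=\langle Tk'_y,k_x\rangle,\qquad x\in\Omega\cap U,\ y\in\Omega'\cap U',\tag{3}$$

which is a local solution in each variable. By Lemma 1, each derivative of the kernel is bounded by $C\|T\|$ on compact subsets of $(\Omega\cap U)\times(\Omega'\cap U')$, uniformly in $\varepsilon$. Restrictions to smaller open sets are bisolutions with the same kernel.

**The Green function.** If $U\cap U'=\emptyset$, then $G$ is a bisolution on $U\times U'$. This defines $G(x,y)$ for $x\ne y$.

To describe the diagonal, put $\Gamma=(-\Delta)^{-1}(\beta^2-\alpha^2\Delta)^{-1}\delta_0$, where $\delta_0$ is the Dirac mass and both inverses have Dirichlet conditions on a ball $B_R$. Then $L_\varepsilon\Gamma=\delta_0$ in $B_R$. The function $\Gamma$ is nonnegative, radial and superharmonic, hence radially nonincreasing. The maximum principle gives $\|\Gamma\|_{L^1}\le C_R$ uniformly in $\varepsilon$.

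If $U\subset\Omega$ and $\operatorname{diam}U<R$, then $h=G-\Gamma*$ is a bisolution on $U\times U$, and

$$G(x,y)=\Gamma(x-y)+h(x,y).\tag{4}$$

Taking $U=\Omega$ shows that $G(x,y)$ is the integral kernel of $G$.

**Limits of domains.** Call $\Omega$ **$\delta$-flat** if it is $(\delta,1/\delta)$-flat. Magnification preserves this property.

Let $D$ be an open half-space or $\mathbb R^n$. We write $\Omega_j\to D$ if $\Omega_j$ is $\delta_j$-flat with $\delta_j\to0$, each compact subset of $D$ eventually lies in $\Omega_j$, and each compact subset of $\mathbb R^n\setminus\overline D$ eventually misses $\Omega_j$. In that case, for bounded $z_j\in\partial\Omega_j$ and fixed $r$, the vectors $\nu_j(z_j,r)$ tend to the inner normal of $D$.

Suppose $\Omega_j$ is $\delta_j$-flat, $\delta_j\to0$ and $0\in\overline{\Omega_j}$. If $d_j(0)\to\infty$, then $\Omega_j\to\mathbb R^n$. If $d_j(0)$ is bounded, a subsequence converges to a half-space; to see this, use flatness at scale $\delta_j^{-1/2}$ at a boundary point nearest to $0$.

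**Lemma 2.** *Let $\Omega_j\to D$, $\Omega_j'\to D'$ and $\varepsilon_j\to\varepsilon$.*

*(a) If $u_j\in X_{\Omega_j,\varepsilon_j}(U)$ converge weakly to $u$, then $u\in X_{D,\varepsilon}(U)$. The convergence holds in $L^2_{\rm loc}(U)$ and locally uniformly in $U\cap D$.*

*(b) Let $T_j$ be bisolutions on $U\times U'$ for $(\Omega_j,\Omega_j',\varepsilon_j)$ that converge to $T$ in the weak operator topology. Then $T$ is a bisolution for $(D,D',\varepsilon)$, and $\|T_j-T\|_{U_1\times U_1'}\to0$ for $U_1\Subset U$, $U_1'\Subset U'$. The kernels converge locally uniformly in $(U\cap D)\times(U'\cap D')$.*

*Proof.* (a) The convergence follows from Lemma 1 and the theorems of Rellich and Arzelà–Ascoli. The equation passes to the limit in distributions. Each $\chi u$ lies in $H^2(\mathbb R^n)$, or in $H^1(\mathbb R^n)$ if $\varepsilon=0$, and vanishes outside $D$. Hence $\chi u\in V_\varepsilon(D)$.

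(b) By (a), $T$ is a bisolution, and $T_j^*g\to T^*g$ in $L^2(U_1')$ for each $g$. So $f_j\rightharpoonup f$ in $L^2(U_1')$ implies $T_jf_j\rightharpoonup Tf$. By (a), both $T_jf_j$ and $Tf_j$ then tend to $Tf$ in $L^2(U_1)$. This proves norm convergence. The kernels converge by their derivative bounds. ∎

## 3. A cone of positive solutions at a rough boundary

Define the boundary profile by $p_\varepsilon(t)=0$ for $t\le0$, and for $t>0$ by

$$p_0(t)=t,\qquad p_\varepsilon(t)=\alpha^{-1}\int_0^t(t-s)e^{-s/\varepsilon}\,ds\quad(0<\varepsilon\le\infty).$$

It solves $\alpha p''+\beta p'=1$ for $t>0$, and $p_\varepsilon(x_n)$ is a local solution in $H$. It depends continuously on $\varepsilon\in[0,\infty]$, locally uniformly in $t$. Also, $p_\varepsilon(r\,\cdot)$ is a positive multiple of $p_{\varepsilon/r}$.

**Lemma 3.** *For $u\in X_{H,\varepsilon}(B_1)$ there is a number $\ell$ with $|\ell|\le C\|u\|_{B_1}$ and*

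$$|u(x)-\ell\,p_\varepsilon(x_n)|\le C|x|^{1/2}p_\varepsilon(x_n)\|u\|_{B_1}\qquad(|x|\le\tfrac12).$$

*The constant $C$ depends only on $n$.*

*Proof.* For $\varepsilon=0$ use odd reflection. Let $\varepsilon>0$ and $\|u\|_{B_1}=1$, and write $x=(x',t)$.

By elliptic regularity, $u$ is smooth up to the flat boundary, so its tangential derivatives are local solutions in smaller balls. Iterating (2) bounds all tangential derivatives of $u$ and of $\alpha u_{tt}$ in $L^2(B_{9/10})$, uniformly in $\varepsilon$. By Sobolev embedding in $x'$, they are bounded in $L^2(0,\frac12)$ on each vertical segment with $|x'|\le\frac12$.

Put $\phi=\alpha u_{tt}+\beta u_t$ and $q=\phi_t$. With $\Delta'$ the Laplacian in $x'$, the equation reads

$$\alpha q_t-\beta q=g:=-2\alpha^2\Delta'u_{tt}-\alpha^2\Delta'^2u+\beta^2\Delta'u ,$$

and $\|g(x',\cdot)\|_{L^2(0,1/2)}\le C$. At $t=\frac12$, both $\phi$ and $q$ are bounded by Lemma 1. Solving backwards gives

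$$q(x',t)=e^{-(1/2-t)/\varepsilon}q(x',\tfrac12)-\alpha^{-1}\int_t^{1/2}e^{-(s-t)/\varepsilon}g(x',s)\,ds .$$

Now $\alpha^{-1}\int_0^1e^{-s/\varepsilon}ds\le\min(\alpha^{-1},\beta^{-1})\le\sqrt2$. So Young's inequality gives $\|q(x',\cdot)\|_{L^2(0,1/2)}\le C$.

Thus $\phi$ is uniformly bounded and uniformly $\frac12$-Hölder in $t$. The same argument applied to tangential derivatives bounds $\nabla_{x'}\phi$. Hence $|\phi(x)-\phi(0)|\le C|x|^{1/2}$.

Finally, $u=u_t=0$ at $t=0$ gives

$$u(x',t)=\int_0^tp_\varepsilon'(t-s)\,\phi(x',s)\,ds.$$

Since $p_\varepsilon'\ge0$, the claim holds with $\ell=\phi(0)$. ∎

For $z\in\partial\Omega$, let $P_{z,r}$ be the function $p_\varepsilon((\cdot-z)\cdot\nu(z,r))$ on $B_r(z)$, normalized to have $L^2$ norm one.

**Lemma 4.** *There are $\eta,\delta'\in(0,1)$, depending only on $n$, with the following property. Let $\Omega$ be $\delta'$-flat, $\varepsilon\in[0,\infty]$, $x\in\Omega$ and $0<r\le1$. Suppose that either*

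- *(i) $B=B_r(x)\subset\Omega$ and $P=|B|^{-1/2}1_B$; or*
- *(ii) $B=B_r(z)$ and $P=P_{z,r}$, where $z\in\partial\Omega$ and $|x-z|=d(x)\le r/2$.*

*Then every $u\in X_{\Omega,\varepsilon}(B)$ with $\|u-P\|_B\le\eta$ satisfies $u(x)>0$.*

*Proof.* Case (i) follows for small $\eta$ from Lemma 1, rescaled and applied to $u-P$.

For (ii), first take $\Omega=H$, $z=0$, $r=1$ and $\nu=e_n$. Lemma 3 applied to $u-P$ gives $C_1=C_1(n)\ge1$ and a number $a$ with

$$|a|\le C_1\eta,\qquad |u-(1+a)P|\le C_1\eta|x|^{1/2}P\quad\text{on }\overline B_{1/2}.$$

Fix $\eta\le1/(4C_1)$ small enough for (i), and put $\theta=(4C_1)^{-2}$. Then

$$u\ge\tfrac12P\ \text{ on }\overline B_{1/2},\qquad\Big|\frac u{1+a}-P\Big|\le\frac\eta3P\ \text{ on }B_\theta.\tag{5}$$

Now let $\Omega$ be $\delta'$-flat. We claim that for small $\delta'$, the inequality $\|u-P_{z,r}\|_{B_r(z)}\le\eta$ implies:

- $u(x)>0$ whenever $x\in\Omega$ and $\theta r/2\le|x-z|=d(x)\le r/2$;
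- $\|cu-P_{z,\theta r}\|_{B_{\theta r}(z)}\le\eta$ for some $c>0$.

Suppose not. Take counterexamples with flatness tending to $0$, rescaled so that $z=0$ and $r=1$. After a rotation and along a subsequence, $\Omega_j\to H$, $\varepsilon_j\to\varepsilon$ and $u_j\rightharpoonup u$. The profiles at scales $1$ and $\theta$ converge to those of $H$. So $\|u-P\|_{B_1}\le\eta$, and $u$ satisfies (5). By Lemma 2(a), both conclusions hold for large $j$, a contradiction.

Iterating the claim at the scales $\theta^ir$ proves (ii). ∎

## 4. The two-sided argument

Put $p_D=1$ if $D=\mathbb R^n$. For a half-space $D$, put $p_D(x)=p_\varepsilon(\operatorname{dist}(x,\mathbb R^n\setminus D))$.

**Lemma 5.** *In the setting of Lemma 2(b), let $\Omega_j\ni x_j\to x\in U$ and $\Omega_j'\ni y_j\to y\in U'$. Suppose that $T(\xi,\zeta)\ge c\,p_D(\xi)p_{D'}(\zeta)$ near $(x,y)$ for some $c>0$. Then $T_j(x_j,y_j)>0$ for all large $j$.*

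The points $x_j,y_j$ may approach the boundaries at any rate.

*Proof.* **Step 1: approximation by rank one.** Let $k_\xi$ represent evaluation in $X_{D,\varepsilon}(U)$. The vectors $k_\xi/p_D(\xi)$ converge in norm as $D\ni\xi\to x$. This follows from Lemma 3, rescaled, if $x\in\partial D$, and from Lemma 1 if $x\in D$. The same holds at $y$. By (3), the quotient $T(\xi,\zeta)/(p_D(\xi)p_{D'}(\zeta))$ has a finite limit at $(x,y)$. This limit is at least $c$.

Fix a small $r>0$. Let $P$ be the $L^2$-normalization of $p_D1_{B_r(x)}$ if $x\in\partial D$, and of $1_{B_r(x)}$ if $x\in D$. Define $P'$ at $y$ in the same way. For $r$ small enough, the kernel $T$ is bounded on $B_{2r}(x)\times B_{2r}(y)\Subset U\times U'$, and for some $\kappa>0$,

$$\|\kappa T-P\otimes P'\|_{B_r(x)\times B_r(y)}\le\eta^2/16 .$$

Attach to $x_j$ a ball $B^j$ of radius $r$ and a profile $P_j$ as in Lemma 4. Use case (i) if $x\in D$ and case (ii) if $x\in\partial D$. The centres tend to $x$, and $P_j\to P$ in $L^2$. Define $B'^j$ and $P_j'$ for $y_j$ likewise. Let $S$ be the restriction of $\kappa T_j$ to $B^j\times B'^j$. By Lemma 2(b), for large $j$,

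$$\|S-P_j\otimes P_j'\|\le\eta^2/8 .$$

**Step 2: from norm to order.** Let $k$ and $k'$ represent evaluation at $x_j$ and $y_j$ in the solution spaces on $B^j$ and $B'^j$. The function $v=SP_j'$ is a local solution with $\|v-P_j\|\le\eta/8$. By Lemma 4, $\langle v,k\rangle>0$, so $k\ne0$.

Lemma 4 also applies to $v-\frac78\eta\,k/\|k\|$. It gives $\langle v,k\rangle>\frac78\eta\|k\|$, and therefore

$$\langle P_j,k\rangle\ge\tfrac34\eta\|k\|.$$

The same argument for $S^*$ gives $\langle P_j',k'\rangle\ge\frac34\eta\|k'\|$. Hence

$$\kappa T_j(x_j,y_j)=\langle Sk',k\rangle\ge\big(\tfrac9{16}-\tfrac18\big)\eta^2\|k\|\,\|k'\|>0 .\qquad∎$$

## 5. Green functions at bounded distance

In this section the sets $\Omega_j$ are bounded, $\Omega_j\to D$ and $\varepsilon_j\to\varepsilon$. If $D=\mathbb R^n$, we assume $\varepsilon=0$. Write $G_j=G^{\Omega_j,\varepsilon_j}$.

**Proposition 6.** *There are $\lambda_j\ge1$ such that $G_j/\lambda_j$ converges in the weak operator topology on every $L^2(B_R)$. The limit has a kernel $F$ with*

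$$F(x,y)\ge c_R\,p_D(x)p_D(y)\qquad(x\ne y\text{ in }D\cap B_R),$$

*where $c_R>0$ may depend on $\varepsilon$ and $D$.*

*Proof.* **The whole space, $n\ge3$.** Take $\lambda_j=1$. For $f\in L^2(B_R)$, Sobolev's inequality bounds $G_jf$ in $L^{2n/(n-2)}$. Every weak limit solves $-\Delta u=f$, so it is the Newtonian potential of $f$. Thus $F=c_n|x-y|^{2-n}$.

**The whole space, $n=2$.** Let $f_0=|B_1|^{-1}1_{B_1}$ and $\lambda_j=\langle G_jf_0,f_0\rangle$. Every test function $\varphi$ equal to $1$ on $B_1$ gives $\liminf\lambda_j\ge1/\int|\nabla\varphi|^2$. In the plane this integral can be arbitrarily small, so $\lambda_j\to\infty$; we discard finitely many $j$.

If $f\in L^2(B_R)$ has mean zero, Poincaré's inequality gives $\langle G_jf,f\rangle\le C_R\|f\|^2$. Split off multiples of $f_0$ and use Cauchy–Schwarz for the form $\langle G_j\cdot,\cdot\rangle$. This gives $\langle G_jf,g\rangle/\lambda_j\to\int f\int g$ for all $f,g\in L^2(B_R)$. Thus $F=1$.

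**The half-space.** Assume $D=H$ and take $\lambda_j=1$. For large $j$, functions in $V_{\varepsilon_j}(\Omega_j)$ vanish on a fixed ball in $B_R\setminus\overline H$. Poincaré's inequality gives

$$\|u\|^2_{H^1(B_R)}\le C_R\,Q_{\varepsilon_j}(u,u).$$

So for $f\in L^2$ with compact support, $G_jf$ has bounded energy and is bounded in $H^1_{\rm loc}$. Every subsequential limit $u$ lies in

$$W=\{u\in H^1_{\rm loc}(\mathbb R^n):u=0\text{ outside }H,\ Q_\varepsilon(u,u)<\infty\}$$

and satisfies $Q_\varepsilon(u,\varphi)=\langle f,\varphi\rangle$ for $\varphi\in C_c^\infty(H)$. These test functions are dense in $(W,Q_\varepsilon)$: cut off at infinity using Hardy's inequalities in $x_n$, then translate and mollify.

We identify $u$ by Wiener–Hopf factorization. Let $\omega$ be the Fourier variable dual to $x'$, let $t=x_n$, and set

$$\mathcal M=(\partial_t+|\omega|)(\alpha\partial_t+b),\qquad b=(\alpha^2|\omega|^2+\beta^2)^{1/2}.$$

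By Plancherel, $\|\mathcal M\varphi\|_H^2=Q_\varepsilon(\varphi,\varphi)$. So $\mathcal M$ extends to an isometry $W\to L^2(H)$.

This isometry is onto. If $g$ is orthogonal to its range, then $(|\omega|-\partial_t)(b-\alpha\partial_t)\hat g(\omega,\cdot)=0$ on $(0,\infty)$ for a.e. $\omega$. That equation has no nonzero $L^2$ solution.

The inverse $\mathcal K$ of $\mathcal M$ is convolution with a kernel $K(x',t)$ supported in $t\ge0$. Let $\Pi_t(x')=c_nt(t^2+|x'|^2)^{-n/2}$ be the Poisson kernel. Solving the first-order equations in $t$ gives

$$K(\cdot,t)=\Pi_t\quad(\varepsilon=0),\qquad K(\cdot,t)=\alpha^{-1}\int_0^t\Pi_{t-s}*\mu_s\,ds\quad(\varepsilon>0),$$

where $\hat\mu_s=\exp(-s\sqrt{|\omega|^2+\varepsilon^{-2}})$. The subordination formula

$$e^{-s\sqrt\lambda}=\pi^{-1/2}\int_0^\infty\tau^{-1/2}e^{-\tau}e^{-s^2\lambda/(4\tau)}\,d\tau$$

shows that $\mu_s$ is a positive mixture of Gaussians, of mass at most $1$. Restricting to $\tau\ge1$ shows that its mass on $\{|x'|<1\}$ is bounded below for $s\le R$.

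In particular $K\ge0$, and $K$ is integrable on each strip $0<t<R$. This extends the convolution formula from test functions to all of $W$. The weak equation now says $\mathcal Mu=\mathcal K^*f$. So $u=\mathcal K\mathcal K^*f$ is uniquely determined, and

$$F(x,y)=\int_HK(x-z)K(y-z)\,dz .$$

Let $m=1$ if $\varepsilon=0$ and $m=2$ otherwise. On bounded sets, $\Pi_t(x')\ge ct$, and for bounded $t$ the mass of $\Pi_t$ on $\{|x'|<1\}$ is bounded below. Hence, for $0<t\le R$,

$$K(x',t)\ge ct^m\quad(|x'|\le2R+2),\qquad\int_{|x'|<2}K(x',t)\,dx'\ge ct^{m-1}.$$

For $x,y\in H\cap B_R$ with $x_n\le y_n$, it follows that

$$F(x,y)\ge c\int_0^{x_n/2}(x_n-s)^{m-1}(y_n-s)^m\,ds\ge c\,x_n^my_n^m .$$

Since $p_\varepsilon(t)\le C_\varepsilon t^m$ and $F$ is symmetric, this is the required bound. ∎

**Corollary 7.** *Let $x_j\ne y_j$ be points of $\Omega_j$ converging to $x$ and $y$. Unless $x=y\in\partial D$, we have $G_j(x_j,y_j)>0$ for large $j$.*

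*Proof.* If $x\ne y$, apply Lemma 5 to $G_j/\lambda_j$ on disjoint balls around $x$ and $y$.

If $x=y\in D$, use (4) on a small ball around $x$. The bisolutions $h_j/\lambda_j$ are bounded, so their kernels are uniformly Lipschitz near $(x,x)$. Fix $x^*\ne x$ close to $x$. Radial monotonicity gives $\Gamma_j(x_j-y_j)\ge\Gamma_j(x^*-x)$ for large $j$. Therefore

$$\liminf_j G_j(x_j,y_j)/\lambda_j\ge F(x^*,x)-C|x^*-x|.$$

By Proposition 6, the right side is positive when $x^*$ is close enough to $x$. ∎

## 6. Large distances and the proof of Theorem A

We need a Carleson estimate for harmonic functions. Such estimates are classical (see [JK]). We include a proof to show that the constant depends only on $n$.

**Lemma 8.** *There are $\delta'',C_0>0$, depending only on $n$, with the following property. Let $\Omega$ be $\delta''$-flat, possibly a half-space or $\mathbb R^n$, and let $x\in\overline\Omega$. Let $u\ge0$ be continuous on $B_{10}(x)$, harmonic in $\Omega\cap B_{10}(x)$ and zero outside $\Omega$. Then*

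$$\sup_{B_2(x)}u\le C_0\int_{B_1(x)}u .$$

*Proof.* Let $I$ be the integral, and assume $\delta''\le10^{-4}$. If $d(x)\ge4$, use Harnack's inequality. Otherwise, flatness at scale $100$ traps $\partial\Omega$ near $x$ in a slab of width $1/50$. Harnack's inequality then gives $u\le CI$ on $\Omega\cap B_8(x)\cap\{d\ge1\}$.

Let $\xi\in\Omega\cap B_3(x)$ with $t=d(\xi)<1$. Take a nearest boundary point $z$ and put $\nu=\nu(z,10t)$. Since $B_t(\xi)\subset\Omega$, we have $(\xi-z)\cdot\nu\ge0.99t$. Hence $d(\xi+s\nu)\ge0.98t+s$ for $0\le s\le2t$.

So moving from $\xi$ to $\xi+2t\nu$ at least doubles $d$, and by Harnack it changes $u$ by a bounded factor. Repeat until $d\ge1$; the total displacement is less than $4$. We obtain

$$u\le CI\min(1,d)^{-\kappa}\quad\text{on }\Omega\cap B_3(x),$$

with $C,\kappa>0$ depending only on $n$.

Let $S$ be the maximum of $(3-|\xi-x|)^\kappa u(\xi)$ on $\overline B_3(x)$. We may assume $S>0$. Let $\xi$ attain it, and put $\rho=(3-|\xi-x|)/2$. Then $u\le2^\kappa u(\xi)$ on $B_\rho(\xi)$.

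For $\sigma\le\frac12$, the set $B_\rho(\xi)\cap\{d<\sigma\rho\}$ lies in a slab of width $2(\sigma+4\delta'')\rho$. Choose $\sigma$ and $\delta''$ so that its relative measure in the ball is at most $2^{-\kappa-1}$. Since $u$ is subharmonic,

$$u(\xi)\le\tfrac12u(\xi)+CI(\sigma\rho)^{-\kappa}.$$

Thus $S\le CI$, which proves the lemma. ∎

Put $\Lambda=C_0^2|B_1||B_2|$. Suppose a kernel $F$ satisfies the hypotheses of Lemma 8 in each variable on $B_{10}(x)\times B_{10}(y)$. Applying the lemma twice gives

$$\|F\|_{B_2(x)\times B_2(y)}\le\Lambda\|F\|_{B_1(x)\times B_1(y)}.\tag{6}$$

For a bounded domain $\Omega$ and $G=G^{\Omega,\varepsilon}$, define

$$Z=\{(x,y)\in\overline\Omega\times\overline\Omega:|x-y|\ge20\},\qquad N_r(x,y)=\|G\|_{B_r(x)\times B_r(y)},$$

$$N^-(x,y)=\sup\big\{-\langle 1_{B_1(x)}G1_{B_1(y)}f,g\rangle:\ f,g\ge0,\ \|f\|,\|g\|\le1\big\}.$$

We have $N_1>0$ on $Z$. Indeed, $G(\cdot,\zeta)$ is real analytic on the connected set $\Omega\setminus\{\zeta\}$, and by (4) it is not identically zero.

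Consider the condition

$$N_2\le2\Lambda N_1\quad\text{and}\quad N^-\le\delta N_1\qquad\text{on }Z.\tag{$*$}$$

The next result shows that this condition improves itself.

**Proposition 9.** *There is $\delta\in(0,\delta'']$, depending only on $n$, with the following property. Let $\Omega$ be a bounded $\delta$-flat domain, let $0\le\varepsilon\le\delta$, and assume $(*)$. Then $G(x,y)>0$ for all distinct $x,y\in\Omega$, and $N_2<2\Lambda N_1$ on $Z$.*

*Proof.* Suppose not. Then there are counterexamples $\Omega_j,\varepsilon_j$ with $\delta_j\to0$, and points $x_j,y_j$, such that one of the following holds for all $j$:

- **(I)** $x_j\ne y_j$ lie in $\Omega_j$, and $G_j(x_j,y_j)\le0$.
- **(II)** $(x_j,y_j)\in Z_j$, and $N_2(x_j,y_j)=2\Lambda N_1(x_j,y_j)$.

Note that $\varepsilon_j\to0$. We pass to subsequences freely.

**Case 1: $|x_j-y_j|$ is bounded.** Translate so that $x_j=0$. We may assume $\Omega_j\to D$ and $y_j\to y$.

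Under (II), Proposition 6 and Lemma 2(b) give

$$N_r(0,y_j)/\lambda_j\to\|F\|_{B_r(0)\times B_r(y)}>0\qquad(r=1,2).$$

The kernel $F$ is a nonnegative bisolution with $\varepsilon=0$ on $B_{10}(0)\times B_{10}(y)$. So it satisfies (6), which contradicts (II).

Under (I), if $D=\mathbb R^n$ we contradict Corollary 7 directly. Otherwise $r_j=|y_j|+d_j(0)$ is bounded, and we dilate by $1/r_j$. The new domains are $C\delta_j$-flat and converge to a half-space $\tilde D$. The new parameters $\varepsilon_j/r_j$ converge in $[0,\infty]$. The limit $\tilde y$ of $y_j/r_j$ satisfies

$$|\tilde y|+\operatorname{dist}(0,\partial\tilde D)=1.$$

So $0$ and $\tilde y$ are not the same boundary point, and Corollary 7 again contradicts (I).

**Case 2: $|x_j-y_j|\to\infty$.** We may assume $\Omega_j-x_j\to D$ and $\Omega_j-y_j\to D'$. Put

$$T_j(\xi,\zeta)=\frac{G_j(x_j+\xi,\,y_j+\zeta)}{N_1(x_j,y_j)}.$$

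For each $R$, this is a bisolution on $B_R\times B_R$ once $j$ is large.

We show that $\|T_j\|_{B_R\times B_R}$ is bounded. By $(*)$,

$$N_1(\tilde x,\tilde y)\le2\Lambda N_1(x,y)\qquad\text{if }(x,y)\in Z_j,\ |\tilde x-x|\le1,\ |\tilde y-y|\le1.$$

Cover $\overline D\cap\overline B_R$ by finitely many unit balls with centres in $D$. Join each centre to $0$ by a finite chain in $D\cup\{0\}$ with steps of length at most $1$. For large $j$, the balls cover $(\Omega_j-x_j)\cap B_R$ and the chains lie in $\overline{\Omega_j}-x_j$. Do the same for $D'$. Iterating the last inequality along the chains gives the bound.

By Lemma 2(b), a diagonal subsequence converges, locally in operator norm, to a bisolution $T$ for $(D,D',0)$ with $\|T\|_{B_1\times B_1}=1$. The second inequality in $(*)$ and $\delta_j\to0$ give $T\ge0$.

By the classical Liouville theorems, a nonnegative harmonic function on $D$ that vanishes continuously on $\partial D$ is a multiple of $p_D$. Applying this in both variables gives

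$$T=c\,p_D\otimes p_{D'},\qquad c>0.$$

Now Lemma 5 contradicts (I), and (6) contradicts (II). ∎

**Proof of Theorem A.** Let $\delta$ be as in Proposition 9, and let $\Omega$ be a bounded $\delta$-flat domain.

The map $\varepsilon\mapsto G^{\Omega,\varepsilon}$ is norm continuous on $[0,\delta]$. To see this, let $\varepsilon_j\to\varepsilon$ and $f_j\rightharpoonup f$. Then $G^{\Omega,\varepsilon_j}f_j$ is bounded in $H_0^1(\Omega)$, and also in $H_0^2(\Omega)$ if $\varepsilon>0$. By Rellich's theorem and uniqueness, it converges in $L^2$ to $G^{\Omega,\varepsilon}f$. This implies norm convergence.

Since the Green operators are compact, $N_1$, $N_2$ and $N^-$ are jointly continuous on the compact set $[0,\delta]\times Z$. Let $J$ be the set of $\varepsilon\in[0,\delta]$ for which $(*)$ holds.

- $J$ is closed, by continuity.
- $0\in J$. The Green function of $-\Delta$ is positive, so $N^-=0$. It vanishes continuously on $\partial\Omega$, because the complement of $\Omega$ has positive lower density at every boundary point. Hence (6) applies.
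- $J$ is relatively open. At $\varepsilon\in J$, Proposition 9 gives the strict inequalities $N_2<2\Lambda N_1$ and $N^-=0<\delta N_1$ on $Z$.

So $J=[0,\delta]$. By Proposition 9, the Green function is strictly positive for every $\varepsilon\le\delta$.

Finally, let $\Omega$ be $(\delta,r_0)$-flat. Dilation by $1/(\delta r_0)$ makes it $\delta$-flat and turns (1) into the case $\varepsilon=\gamma^{-1/2}/(\delta r_0)$. Theorem A follows with $\delta_n=\delta$ and $C_n=\delta^{-4}$. ∎

## 7. Proof of Theorem C

We use the following theorem of Coffman and Duffin [CD]. *Let $u$ be bounded and biharmonic in a plane circular sector of angle $\pi/2$, with $u=\partial_\nu u=0$ on the two straight sides. Then along each ray from the vertex, $u$ either vanishes identically or changes sign arbitrarily close to the vertex.*

Suppose Theorem C is false. Then (1) is positivity preserving on $S_{R_j}$ with tension $\gamma_j$, where $R_j\to0$ and $\gamma_jR_j^2\to0$. Put

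$$m_j=(1+\gamma_j)^{-1/2},\qquad s_j=m_j\big(\sqrt{R_j/m_j}+1/j\big).$$

Since $R_j/m_j\to0$, we have $s_j\to0$, $R_j/s_j\to0$ and $\gamma_js_j^2\to0$. The domains $\Omega_j=s_j^{-1}S_{R_j}$ lie in the quadrant $\Sigma=(0,\infty)^2$ and eventually contain each compact subset of it.

Fix a smooth $f\ge0$ whose support is a closed disc in $\Sigma$. Let $u_j\in H_0^2(\Omega_j)$ solve $\Delta^2u_j-\gamma_js_j^2\Delta u_j=f$. By scaling, $u_j\ge0$. Since $u_j$ vanishes outside $\Sigma$, the energy identity and Poincaré's inequality bound it in $H^2_{\rm loc}(\mathbb R^2)$.

A subsequential limit $u$ is continuous and nonnegative, vanishes outside $\Sigma$, and solves $\Delta^2u=f$ in $\Sigma$. By boundary regularity, it satisfies the clamped conditions classically on the two open edges.

The theorem of Coffman and Duffin forces $u=0$ near the vertex. By analyticity, $u=0$ outside the disc. Then $\int f=\int\Delta^2u=0$, a contradiction. ∎
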